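\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \R{\mathbb{R}}
\def \C{\mathbb{C}}
\def \A{\mathbb{A}}
\def \PP{\mathbb{P}}
\def \k{{\bf k}}
\def \O{\mathcal{O}}
\def \J{\mathcal{J}}
\def \fa{\mathfrak{a}}
\def \fm{\mathfrak{m}}
\def \fv{\mathfrak{v}}
\def \one{{\bf 1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
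\newtheorem*{DEFIN}{Definition}
\newtheorem*{REM}{Remark}
\newtheorem*{QUEST}{Question}

\begin{document}
\title{Fujita's very ampleness conjecture, valuations and torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujita conjectured that $K_X+mA$ is very ample whenever $A$ is an ample line bundle on a smooth projective $n$-fold $X$ and $m \geq n+2$. We study this conjecture for varieties with a torus action. (1) We prove it for all actions of complexity one, in every dimension and every characteristic. In positive characteristic this is best possible, as the conjecture fails in complexity two. (2) In characteristic $0$ we prove that $K_X+mA$ separates tangent vectors for $m \geq n+2$ on all non-rational varieties of complexity two, and in any complexity under a condition on the weights at the fixed points. For these varieties it follows that $K_X+mA$ is very ample once $m$ exceeds a bound depending only on $n$. The polarizations we treat can have arbitrarily small Seshadri constants.
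\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper has two goals: (1) to prove Fujita's very ampleness conjecture for smooth projective varieties with a torus action of complexity one, and (2) to prove the part of the conjecture concerning tangent vectors for large classes of actions of higher complexity.

We work over an algebraically closed field $\k$, of any characteristic unless stated otherwise. We let $X$ be a smooth projective variety of dimension $n$, acted on by a torus $T$ with character lattice $M$. The \emph{complexity} of the action is the codimension of a general orbit. Toric varieties have complexity zero. Curves, $\k^*$-surfaces and projectivizations of rank two toric vector bundles have complexity one.

Let $A$ be an ample line bundle on $X$. Fujita \cite{Fujita} conjectured that $K_X+mA$ is globally generated for $m \geq n+1$ and very ample for $m \geq n+2$. Over $\C$, a proof of the first statement appears in the recent preprint \cite{OpenAI}. The second is known for curves, complex surfaces \cite{Reider}, toric varieties (see \cite{Payne}) and projective bundles over curves \cite{Dao}. To our knowledge, for $n \geq 3$ it is open even if $n+2$ is replaced by an arbitrary function of $n$.

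In the presence of a torus, the progress beyond toric varieties has mostly concerned global generation. Altmann and Ilten \cite{AI} proved it in complexity one and characteristic $0$, allowing rational Gorenstein singularities. Kaveh and Manon \cite{KM} proposed valuations and convexity as a route to Fujita's conjecture for projectivized toric vector bundles. For these, several classes are treated in \cite{GM}, and Laface \cite{Laface} proved global generation in general. We now describe our results.

\smallskip
\noindent \textbf{Torus actions of complexity one.}
We prove the conjecture in a numerical form. Consider an ample line bundle $H$ on $X$ such that:
\begin{equation} \label{equ-star} \tag{$*$}
H \cdot C \geq n+2, \qquad H^2 \cdot S \geq (n+2)^2,
\end{equation}
for all irreducible $T$-stable curves $C$ and surfaces $S$ in $X$. This holds for $H=mA$ with $m \geq n+2$, and more generally for any sum of at least $n+2$ ample line bundles.

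\begin{THM}[Fujita's conjecture in complexity one] \label{th-one}
Suppose the action has complexity one and $H$ satisfies \eqref{equ-star}. Then $K_X+H$ is very ample. In particular, $K_X+mA$ is very ample for every ample $A$ and every $m \geq n+2$.
\end{THM}

\begin{REM}
Projective space shows that $n+2$ cannot be lowered. In positive characteristic the complexity cannot be raised. Indeed, for every $m$ there is a polarized surface $(S,A)$ such that $K_S+mA$ has a base point \cite{GZZ}, and $S \times \PP^{n-2}$ has an action of complexity two.
\end{REM}

\smallskip
\noindent \textbf{Torus actions of higher complexity.}
Let $x$ be a fixed point and let $\chi_1, \ldots, \chi_n \in M$ be the weights of the cotangent space at $x$. We partition $\{1, \ldots, n\}$ into \emph{blocks}, putting $i$ and $j$ together if $\chi_j = \lambda\chi_i$ for some $\lambda>0$.

\begin{DEFIN}[Plain and tame fixed points]
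A block is \emph{plain} if it consists of a single zero weight, or if its weights are nonzero and, of any two, one is an integer multiple of the other. A block is \emph{cuspidal} if it consists of two weights $a\chi$, $b\chi$, where $\chi \neq 0$ and $2 \leq a < b$ are coprime integers. The fixed point $x$ is called:
\begin{itemize}
\item[(a)] \emph{plain}, if every block is plain;
\item[(b)] \emph{tame}, if every block is plain or cuspidal;
\item[(c)] a \emph{source}, if all the $\chi_i$ lie in an open half-space of $M_\R$ bounded by a hyperplane through $0$.
\end{itemize}
\end{DEFIN}

For instance, all fixed points are tame if the action is nontrivial and every subtorus of codimension one has fixed locus of dimension at most two.

\begin{THM}[Tame actions] \label{th-tame}
Let $\operatorname{char} \k = 0$ and let $H$ satisfy \eqref{equ-star}.
\begin{itemize}
\item[(1)] If all fixed points are tame, then $K_X+H$ is globally generated and separates tangent vectors at every point of $X$.
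\item[(2)] If, in addition, every fixed point is plain or a source, then $K_X+H$ is very ample.
\end{itemize}
\end{THM}

\begin{THM}[Complexity two] \label{th-two}
Let $\operatorname{char} \k = 0$ and let $H$ satisfy \eqref{equ-star}. Suppose the action has complexity two and no fixed point has a block of size three. The latter is automatic if $X$ is not rational. Then $K_X+H$ is globally generated and separates tangent vectors at every point of $X$.
\end{THM}

By Angehrn and Siu \cite{AS}, in characteristic $0$ the bundle $K_X+mA$ separates distinct points for $m \geq \binom{n+2}{2}$. We thus obtain a uniform bound.

\begin{COR}
For $X$ as in Theorem \ref{th-tame}(1) or Theorem \ref{th-two}, and any ample $A$, the bundle $K_X+mA$ is very ample for all $m \geq \binom{n+2}{2}$.
\end{COR}

\smallskip
\noindent \textbf{Cuspidal orbits and convexity.}
Ample toric vector bundles have Seshadri constants at least $1$ at the fixed points \cite{HMP}, and this is the mechanism behind \cite{Laface}. The same bound holds at plain points. There, in characteristic $0$, our argument amounts to Demailly's criterion for separating jets \cite{Demailly}.

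At a cuspidal block there is no such bound. An orbit closure of degree one can have arbitrarily large multiplicity, already on $\k^*$-surfaces (Example \ref{ex-Seshadri}). Divisors that are very singular at the fixed point are then forced to contain these orbits. The main point of the paper is that the forced multiplicity is a convex function of the weight, and that convexity keeps it just below the value at which it would obstruct an adjoint section (Proposition \ref{prop-cusp}). For the cusps with $a=2$ the estimate is exactly borderline, and equality is ruled out by the condition on surfaces in \eqref{equ-star}.

To pass from divisors to adjoint sections we use valuations. In complexity one, a $\Z^n$-valued valuation at a fixed point determines a point of the quotient curve, and Riemann--Roch on that curve replaces vanishing theorems (Section \ref{sec-one}). In higher complexity, a valuation built from a Euclidean norm on $M_\R$ decouples the blocks (Section \ref{sec-higher}).

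We do not settle the conjecture for all torus actions. In Theorems \ref{th-tame}(1) and \ref{th-two} we do not prove separation of distinct points at the sharp bound. For tangent vectors, the first case beyond our method is the following.

\begin{QUEST}
Let $\C^*$ act on a smooth projective threefold $X$, with a source $x$ of arbitrary weights. Does $K_X+5A$ separate tangent vectors at $x$ for every ample $A$?
\end{QUEST}

\bigskip
\noindent{\bf Notation.}
\begin{itemize}
\item $H$ is an ample line bundle satisfying \eqref{equ-star}, and $B = K_X+H$.
\item A \emph{stable} subvariety is an irreducible closed $T$-stable subvariety. A curve is \emph{fixed} if $T$ fixes each of its points.
\item $L = \frac{1}{n+2}H$. Thus $L \cdot C \geq 1$ and $L^2 \cdot S \geq 1$ for stable curves and surfaces.
\item $q$ denotes a sufficiently large and divisible positive integer.
\item $\one = (1, \ldots, 1)$, and $|\beta|$ is the sum of the entries of $\beta$.
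\item $B$ \emph{generates $1$-jets} at $x$ if $H^0(X,B) \to B \otimes \O_X/\fm_x^2$ is surjective.
\end{itemize}

\section{Preliminaries} \label{sec-prelim}
\subsection{Local coordinates and stable divisors}
Every line bundle on $X$ has a $T$-linearization, and every point has a $T$-stable affine neighborhood \cite{Sumihiro}. Given a fixed point $x$, we choose such a neighborhood $U$ and local coordinates $x_1, \ldots, x_n \in \O(U)$ at $x$ that are semi-invariant of weights $\chi_1, \ldots, \chi_n$. We linearize $H$ so that it has an invariant local generator $e$ at $x$. A semi-invariant section of weight $u$ of a power of $H$ then expands as a power series whose monomials $x^\alpha$ all satisfy $\sum_i \alpha_i\chi_i = u$. We use $dx \otimes e$, where $dx = dx_1 \wedge \cdots \wedge dx_n$, as a local generator of $B$.

For $I \subset \{1, \ldots, n\}$, let $Y_I$ be the closure of the component through $x$ of the locus $\{x_j = 0 \text{ for } j \notin I\}$. It is a stable subvariety, smooth at $x$, with local coordinates $(x_i)_{i \in I}$.

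\begin{definition}[Stable divisor]
Let $c>0$ be rational. A \emph{stable divisor of cost $c$} is a $\Q$-divisor $D = \frac{1}{q}\Div(s)$, where $s$ is a nonzero semi-invariant section of $qcL$. Its \emph{weight} is $1/q$ times the weight of $s$. Its \emph{local equation} at $x$ is the formal $q$-th root of the expansion of $s$, taken up to a scalar.
\end{definition}

Costs and weights are additive, and they scale with $D$. By Serre vanishing and complete reducibility, semi-invariant sections of $qL$ on a given stable subvariety lift to semi-invariant sections on $X$. In particular, for every cost there is a stable divisor of weight $0$ that misses $x$.

\subsection{Stable curves}
\begin{lemma} \label{lem-curve}
Let $C$ be a stable curve through a fixed point $x$, and assume $C$ is not fixed. Its normalization is $\PP^1$, with a coordinate $\tau$ that is semi-invariant of some weight $\chi \neq 0$ and such that $\tau=0$ lies over $x$. Moreover:
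\begin{itemize}
\item[(a)] An ample linearized line bundle has different weights at the images of $0$ and $\infty$. In particular these images are distinct.
\item[(b)] The $x_i$ that do not vanish identically on $C$ restrict to scalar multiples of powers $\tau^{a_i}$, where $a_i>0$, $\chi_i = a_i\chi$, and the $a_i$ have greatest common divisor $1$.
\item[(c)] For every rational $0 \leq t < 1$, there is a stable divisor of cost $1$ and weight $t\chi$ that does not contain $C$.
\end{itemize}
\end{lemma}
\begin{proof}
The curve $C$ is the closure of an orbit isomorphic to $\k^*$, which gives $\tau$. A linearized line bundle of degree $d>0$ on $\PP^1$ has a basis of semi-invariant sections $\sigma, \sigma\tau, \ldots, \sigma\tau^d$. The first generates it at $0$ and the last at $\infty$, which proves (a).

Semi-invariant rational functions on $\PP^1$ are monomials. By (a), the completed local ring $\k[[\tau^{a_i}]]$ of $C$ at $x$ has normalization $\k[[\tau]]$. This proves (b).

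In (c) we may assume $t>0$. Since $t < L \cdot C$, the section $\sigma\tau^{qt}$ of $qL$ vanishes at $0$ and at $\infty$ to orders that grow with $q$. It therefore lies in the conductor. So it descends to $C$, and then lifts to $X$.
\end{proof}

Suppose $I$ is a union of plain blocks. Then every stable curve $C \subset Y_I$ through $x$ is smooth at $x$. Indeed, if $C$ is not fixed, the smallest $a_i$ in (b) divides the others and so equals $1$. If $C$ is fixed, the coordinates of nonzero weight vanish on it, so $C = Y_{\{i\}}$ with $\chi_i=0$. At a cuspidal block the situation is quite different.

\begin{example}[Small Seshadri constants] \label{ex-Seshadri}
Let $\k^*$ act on $\A^2 \subset \PP^2$ with coprime weights $2 \leq a<b$, and let $C$ be the closure of $\{x_1^b = x_2^a\}$. Blow up the point of $C$ at infinity repeatedly, until the strict transform satisfies $C^2<0$ and $C \cdot E = 1$, where $E$ is the last exceptional curve. The result is a smooth $\k^*$-surface. If $A_0$ is ample, then $P = -(C^2)A_0 + (A_0 \cdot C)C$ has degree $0$ on $C$ and positive degree on all other curves. By Nakai's criterion $A = 2P+E$ is ample. Since $A \cdot C = 1$, its Seshadri constant at the origin is at most $1/a$.
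\end{example}

\subsection{Prescribing initial terms on plain blocks}
A $\Q$-Cartier divisor on a projective $T$-variety is nef if it is nonnegative on stable curves (see \cite{Hirschowitz}). This is because every curve degenerates to a $T$-stable effective cycle, by Borel's fixed point theorem on the Hilbert scheme. We apply this on a blow-up, as in \cite{HMP}.

\begin{lemma} \label{lem-jets}
Let $Y \subset X$ be a stable subvariety, $\fa \subset \O_Y$ a $T$-stable ideal with finite cosupport, and $\kappa$ a positive integer. Suppose $\fa$ cuts out a divisor of degree at most $\kappa$ on the normalization of each stable curve in $Y$. Then for rational $0<t<1$ the following map is surjective:
$$H^0(X, qL) \to H^0(Y, qL \otimes \O_Y/\fa^{qt/\kappa}).$$
\end{lemma}
\begin{proof}
Let $\pi$ be the blow-up of $\fa$, with exceptional divisor $E$. The divisor $\pi^*L - E/\kappa$ is positive on contracted curves and nonnegative on strict transforms of stable curves, so it is nef. Since $\pi^*L - \epsilon E$ is ample for small $\epsilon>0$, the divisor $\pi^*L - tE/\kappa$ is ample. For large $j$ we have $\pi_*\O(-jE) = \fa^j$, so Serre vanishing gives $H^1(Y, qL \otimes \fa^{qt/\kappa}) = 0$. Finally, sections lift from $Y$ to $X$.
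\end{proof}

To treat two points at once we use a second grading. At a plain point, put $\|\beta\| = |\beta| + \beta_i$ if $\chi_i=0$, and $\|\beta\| = |\beta|$ if no weight is zero. Note that $\|\one\| \leq n+1$.

\begin{corollary} \label{cor-plain}
Let $x$ be a fixed point and $c>0$ a rational number.
\begin{itemize}
\item[(a)] Let $I$ be a union of plain blocks, and let $\beta \in \Q_{\geq 0}^I$ satisfy $|\beta|<c$. There is a stable divisor of cost $c$ whose local equation, restricted to $Y_I$, has lowest degree part $x^\beta$.
\item[(b)] Let $x$, $y$ be distinct plain points that are not joined by a non-fixed stable curve. Let $\beta \in \Q^n_{\geq 0}$ and assume $c>\max(\|\beta\|, n+1)$. There is a stable divisor of cost $c$ whose local equation at $x$ has lowest $\|\cdot\|$-degree part $x^\beta$, and whose local equation at $y$ has $\|\cdot\|$-order greater than $n+1$.
\end{itemize}
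\end{corollary}
\begin{proof}
For (a), apply Lemma \ref{lem-jets} to $Y_I$ with $\fa = \fm_x$, $\kappa=1$ and $t$ close to $1$. Then take a semi-invariant preimage of $x^{q\beta}$ in $H^0(X,qcL)$.

For (b), let $\fa$ be generated at each of the two points by the square of the maximal ideal and the coordinate of weight zero, if there is one. It has degree at most $1+1$ on a fixed curve. A non-fixed stable curve contains at most one of the two points and is smooth there, so the degree is again at most $2$. Elements of $\fa^j$ have $\|\cdot\|$-order at least $2j$. Apply the lemma with $\kappa=2$ and $t$ close to $1$, and take a semi-invariant preimage of $(x^{q\beta},0)$.
\end{proof}

\subsection{Reduction to fixed points}
\begin{lemma} \label{lem-reduction}
Suppose $B$ generates $1$-jets at every fixed point. Then it does so at every point. Suppose moreover that, for all distinct fixed points $x$, $y$ which are not sources and are not joined by a non-fixed stable curve, some section of $B$ vanishes at $y$ but not at $x$. Then $B$ is very ample.
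\end{lemma}
\begin{proof}
The locus where $B$ does not generate $1$-jets is closed and $T$-stable. It has no fixed point, so it is empty. Hence $B$ defines an unramified, and therefore finite, morphism, and $B$ is ample.

By the same argument on the Hilbert scheme of length two subschemes, it remains to separate two distinct fixed points $x$, $y$. If $B$ has different weights at $x$ and $y$, a semi-invariant section that is nonzero at $x$ vanishes at $y$. Suppose the weights agree. By Lemma \ref{lem-curve}(a), no non-fixed stable curve joins $x$ and $y$. Also, the sections of $qB$ of the common weight separate $x$ and $y$. At a source such a section is determined by its value, since a power series of weight zero is constant. So neither point is a source, and the hypothesis applies.
\end{proof}

\section{Cuspidal blocks and convex functions} \label{sec-cusp}
Let $x$ be a fixed point with a cuspidal block $\{1,2\}$, so that $\chi_1 = a\chi$ and $\chi_2 = b\chi$ with $2 \leq a<b$ coprime. Let $S = Y_{\{1,2\}}$, and grade $\k[x_1,x_2]$ by $\deg x_1 = a$ and $\deg x_2 = b$. Each irreducible homogeneous polynomial defines a non-fixed stable curve $\Gamma \subset S$ through $x$. Let $d_\Gamma$ be the degree of this polynomial, and let $p_\Gamma\chi$ be the weight of the coordinate $\tau$ of Lemma \ref{lem-curve}. By part (b) of that lemma, the possibilities are:
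$$\begin{array}{c|ccc}
\text{equation of } \Gamma & x_1 & x_2 & x_1^b - \lambda x_2^a, \ \lambda \neq 0 \\ \hline
d_\Gamma & a & b & ab \\
p_\Gamma & b & a & 1
\end{array}$$
We call the curves in the last column \emph{cusps}.

Let $D$ be a stable divisor not containing $S$. Its weight is $u\chi$ for some $u \geq 0$, and its local equation restricts on $S$ to $F^{1/q}$, where $F$ is a homogeneous polynomial of degree $qu$. We write $\mult_\Gamma F$ for the exponent in $F$ of the equation of $\Gamma$, and we put $\mult_\Gamma D = \frac{1}{q}\mult_\Gamma F$.

\begin{proposition} \label{prop-cusp}
Let $g \in \{1, x_1, x_2\}$ and $w = a+b+\deg g$. There is a stable divisor $D$ of weight $w\chi$, not containing $S$, such that:
\begin{equation} \label{equ-cusp}
\mult_\Gamma D < 1 + \mult_\Gamma g, \quad \text{for all } \Gamma.
\end{equation}
If $g=1$, its cost can be any rational number greater than $2$. If $g = x_1$ or $g = x_2$, its cost can be taken less than $4$.
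\end{proposition}

\begin{proof}
\emph{Step 1: convex functions.} For rational $u \geq 0$, consider the stable divisors of cost $1$ and weight $u\chi$ that do not contain $S$. Let $u_{\max}$ be the supremum of those $u$ for which one exists. Lemma \ref{lem-curve}(c), applied to the curve $\{x_1=0\}$, gives $u_{\max} \geq b$. Taking convex combinations with a divisor of weight $0$, we see that such divisors exist for all rational $0 \leq u<u_{\max}$.

Let $N_\Gamma(u)$ be the infimum of $\mult_\Gamma D$ over these divisors. It is a convex function of $u$, and so extends continuously to the real interval $(0,u_{\max})$. We have $0 \leq N_\Gamma(u) \leq u/d_\Gamma$. By Lemma \ref{lem-curve}(c), $N_\Gamma(u)=0$ for $u<p_\Gamma$. Convexity therefore gives:
\begin{equation} \label{equ-chord}
N_\Gamma(u) \leq \frac{u-p_\Gamma}{u'-p_\Gamma} \cdot \frac{u'}{d_\Gamma}, \quad \text{for } p_\Gamma \leq u<u'<u_{\max}.
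\end{equation}
Write $t_+ = \max(t,0)$. Letting $u'$ tend to $b$, we obtain for every $c>w/b$:
\begin{equation} \label{equ-bounds}
c\,N_\Gamma(w/c) \leq \begin{cases}
0 & \text{if } \Gamma = \{x_1=0\}, \\
(w-ca)_+/(b-a) & \text{if } \Gamma = \{x_2=0\}, \\
(w-c)_+/(ab-a) & \text{if } \Gamma \text{ is a cusp}.
\end{cases}
\end{equation}

\emph{Step 2: choice of the cost.} We look for a rational $c$ as in the statement such that:
\begin{equation} \label{equ-goal}
c\,N_\Gamma(w/c) < 1 + \mult_\Gamma g, \quad \text{for all } \Gamma.
\end{equation}
Take $c>2$ if $g=1$, and $c>3$ otherwise. Then $c>w/b$. The second bound in \eqref{equ-bounds} is less than $1$ for $g=1$ and $g = x_1$, and less than $2$ for $g=x_2$. So \eqref{equ-goal} holds for the two axes. It holds for the cusps as soon as $ab-a-w+c>0$, and we have:
$$ab-a-w+c > \begin{cases}
(a-1)(b-2) & \text{if } g=1, \\
(a-1)(b-3) & \text{if } g=x_1, \\
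(a-2)(b-2)-1 & \text{if } g=x_2.
\end{cases}$$
The right side is nonnegative unless $g=x_2$ and $a=2$.

\emph{Step 3: the borderline case.} Let $g=x_2$ and $a=2$. Put $u_0 = w/4 = (b+1)/2$, so that $1<u_0<b$. We claim that $N_\Gamma(u_0)<1/4$ for every cusp $\Gamma$. By \eqref{equ-chord}, on the interval $(1,b)$ we have:
$$N_\Gamma(u) \leq \ell(u) = \frac{u-1}{2(b-1)},$$
and $\ell(u_0) = 1/4$. Suppose $N_\Gamma(u_0) = 1/4$. Then $u_{\max} = b$, because a value $u'>b$ in \eqref{equ-chord} would give a strictly smaller bound. Moreover, the convex function $N_\Gamma - \ell$ attains its maximum at an interior point, so $N_\Gamma = \ell$ on $(1,b)$.

We now count sections of $qL$ on $S$. They all lift to $X$, so their weights are $j\chi$ with $0 \leq j \leq qb$. For $j<qb$, a section of weight $j\chi$ is a homogeneous polynomial of degree $j$ in which the equation of $\Gamma$ has exponent at least $qN_\Gamma(j/q)$. Homogeneous polynomials of degree $d$ form a space of dimension at most $1+d/(2b)$. Hence:
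$$h^0(S,qL) \leq \sum_{0 \leq j<qb} \Big( \frac{j}{2b} - qN_\Gamma(j/q) \Big) + O(q).$$
Dividing by $q^2$ and passing to the limit gives:
$$\frac{L^2 \cdot S}{2} \leq \int_0^b \frac{u}{2b}\,du - \int_1^b \ell(u)\,du = \frac{b}{4} - \frac{b-1}{4} = \frac14.$$
This contradicts $L^2 \cdot S \geq 1$, and the claim follows.

Fix a rational $u'$ with $u_0<u'<b$. A single divisor of weight $u'\chi$ involves finitely many $\Gamma$. By convexity, $N_\Gamma$ vanishes on $[0,u']$ for all other $\Gamma$. The claim and continuity now show that \eqref{equ-goal} holds for $c$ slightly less than $4$.

\emph{Step 4: one divisor for all $\Gamma$.} Take any stable divisor of cost $c$ and weight $w\chi$ not containing $S$. For each of the finitely many $\Gamma$ occurring in it, \eqref{equ-goal} provides another such divisor satisfying \eqref{equ-cusp} at $\Gamma$. For a suitable $q$, all of these come from the space of sections of $qcL$ of weight $qw\chi$. Let $V \subset \k[x_1,x_2]$ be the restriction of this space to $S$, and let $F_0$ be the greatest common divisor of its elements. Then $F_0^{1/q}$ satisfies the inequalities \eqref{equ-cusp}.

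Choose general $F_1, \ldots, F_k \in V$, so that the quotients $F_i/F_0$ are pairwise coprime. Let $D$ be the average of corresponding stable divisors. Then $\mult_\Gamma D \leq \frac{1}{q}\mult_\Gamma F_0 + w/k$ for all $\Gamma$. So $D$ satisfies \eqref{equ-cusp} when $k$ is large.
\end{proof}

\section{Adjoint sections as differentials on a curve} \label{sec-one}
In this section the action has complexity one and $\k$ has any characteristic. Replacing $T$ by a quotient torus, we may assume that $M$ is the lattice of weights of semi-invariant rational functions. It has rank $n-1$. The invariant rational functions form the function field $\k(Z)$ of a smooth projective curve $Z$, whose genus we denote by $g_Z$. If $t_1, \ldots, t_{n-1}$ are semi-invariant rational functions whose weights form a basis of $M$, then $\k(X) = \k(Z)(t_1, \ldots, t_{n-1})$.

\subsection{A criterion for regularity}
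Put $\theta = \dlog t_1 \wedge \cdots \wedge \dlog t_{n-1}$. The map $\alpha \mapsto \alpha \wedge \theta$ identifies rational $1$-forms on $Z$ with invariant rational $n$-forms on $X$. Up to sign, it does not depend on the $t_i$. The same holds for tensor powers.

Let $\omega$ be a nonzero semi-invariant rational section of $B$. Let $D = \frac1q \Div(s)$ be a stable divisor of cost $n+2$ with the same weight as $\omega$. Then $\omega^q/s$ is an invariant rational section of $qK_X$, so it corresponds to a rational section $\alpha$ of $qK_Z$. We put:
$$[\omega/D] = \tfrac{1}{q}\Div(\alpha).$$
This is a $\Q$-divisor of degree $2g_Z-2$ on $Z$. In characteristic $0$, the next lemma is a restatement of a criterion in \cite[Section 2]{AI}.

\begin{lemma} \label{lem-regular}
Let $\omega$ be as above, of weight $u$. Then $\omega$ is regular on $X$ provided that:
\begin{itemize}
\item[(i)] $u$ is an interior point of the convex hull of the weights of stable divisors of cost $n+2$;
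\item[(ii)] for each $P \in Z$ there is a stable divisor $D$ of cost $n+2$ and weight $u$ with $\ord_P[\omega/D]>-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The poles of $\omega$ are $T$-stable. So it suffices to show that $\ord_F \omega>-1$ for every $T$-stable prime divisor $F$. Recall that a wedge product of logarithmic differentials has at most a simple pole along $F$.

Suppose $\ord_F$ restricts on $\k(Z)$ to a positive multiple of $\ord_P$. Take $D = \frac1q\Div(s)$ as in (ii), and a uniformizer $\tau$ at $P$. Then:
$$\omega^q = s\,h\,(\dlog \tau \wedge \theta)^q,$$
with $h \in \k(Z)$ and $\ord_P h>0$. Hence $\ord_F\omega>-1$.

Suppose instead that $\ord_F$ is trivial on $\k(Z)$. On semi-invariant rational functions it is then a linear function $\phi$ of the weight. This function is nonzero, because the ideal of $F$ in a $T$-stable affine open set is generated by semi-invariants. Let $D$ have cost $n+2$ and weight $u$. By (i) there is $D'$ of the same cost whose weight $u'$ satisfies $\phi(u')<\phi(u)$. The coefficient of $F$ in $D$ exceeds that in $D'$ by $\phi(u)-\phi(u')$, so it is positive. In the formula above we now have $\ord_F s>0$ and $\ord_F h=0$, and again $\ord_F\omega>-1$.
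\end{proof}

\subsection{Values of adjoint sections}
Let $x$ be a fixed point. Every semi-invariant rational function is a quotient of semi-invariant regular functions on $U$. Hence $\chi_1, \ldots, \chi_n$ generate $M$, and their relations form a rank one lattice $\Z r \subset \Z^n$.

Give the variables positive integer degrees, and order exponents first by degree and then lexicographically. Taking the smallest exponent defines a valuation $\fv: \k(X)^* \to \Z^n$, as in the theory of Newton--Okounkov bodies \cite{KKh}. Through the local generators it assigns values to rational sections of $B$ and to stable divisors.

Choose the sign of $r$ so that $r>0$ in this order. Then $\fv(\k(Z)^*) = \Z r$. So there is a point $P \in Z$ with $\fv(h) = \ord_P(h)\,r$ for $h \in \k(Z)^*$, and $f = x^r$ is a uniformizer at $P$. We may take the $t_i$ to be Laurent monomials whose exponents complete $r$ to a basis of $\Z^n$. Then:
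\begin{equation} \label{equ-dx}
dx = \pm\, x_1 \cdots x_n \, \dlog f \wedge \theta.
\end{equation}
Consequently, for $\omega$ and $D$ of the same weight:
\begin{equation} \label{equ-value}
\fv(\omega) + \one - \fv(D) = \big(\ord_P[\omega/D] + 1\big)\, r.
\end{equation}

The next proposition plays the role of a vanishing theorem. For related statements in characteristic $0$, see \cite{KL}.

\begin{proposition} \label{prop-RR}
Let $\gamma \in \Z^n_{\geq 0}$. Suppose that for every rational $\beta$ near $\gamma+\one$ we are given a stable divisor $D_\beta$ of cost $n+2$ with $\fv(D_\beta) = \beta$. Then there is a semi-invariant $\omega \in H^0(X,B)$ with $\fv(\omega) = \gamma$. Moreover, for each $Q \in Z$, one of the $D_\beta$ has the same weight as $\omega$ and satisfies $\ord_Q[\omega/D_\beta]>-1$.
\end{proposition}
\begin{proof}
Let $\omega_0 = x^\gamma dx \otimes e$. Let $D_\pm$ be the given divisors with values $\gamma+\one \pm \epsilon r$, for a small rational $\epsilon>0$. They have the same weight as $\omega_0$, and \eqref{equ-value} gives $\ord_P[\omega_0/D_\pm] = -1 \mp \epsilon$.

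Let $G$ be the divisor on $Z$ that has coefficient $0$ at $P$ and agrees with the round-up of $[\omega_0/D_+]$ elsewhere. Then $\deg G \geq 2g_Z-2+1+\epsilon$, so $\deg G \geq 2g_Z$. By Riemann--Roch, $G$ has no base point. Hence there is $h \in \k(Z)$ with $\Div(h)+G \geq 0$ and $\ord_P h = 0$.

Put $\omega = h\omega_0$, so that $\fv(\omega) = \gamma$. We have $\ord_P[\omega/D_-] = -1+\epsilon$, and $\ord_Q[\omega/D_+]>-1$ for $Q \neq P$. This is condition (ii) of Lemma \ref{lem-regular}. Condition (i) holds because $D_\beta$ has weight $\sum_i \beta_i\chi_i$ and the $\chi_i$ span $M_\R$. So $\omega$ is regular.
\end{proof}

\subsection{Proof of Theorem \ref{th-one}}
Up to scaling, the weights at a fixed point $x$ satisfy only one relation. So at most one weight is zero and no block has more than two elements. If $x$ is not plain, it therefore has a cuspidal block, say $\{1,2\}$. In that case $\chi, \chi_3, \ldots, \chi_n$ is a basis of $M_\R$, and $x$ is a source. We verify the hypotheses of Lemma \ref{lem-reduction}. Below, $\gamma \in \Z^n_{\geq 0}$ runs over the vectors with $|\gamma| \leq 1$.

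\smallskip
\emph{Jets at a plain point.} Define $\fv$ using the usual degree. Since $|\gamma+\one|<n+2$, Corollary \ref{cor-plain}(a) provides the divisors required in Proposition \ref{prop-RR}. We obtain sections of $B$ whose smallest monomials are $1, x_1, \ldots, x_n$. They generate $1$-jets at $x$.

\smallskip
\emph{Jets at a point with a cuspidal block.} We show that $\omega = x^\gamma dx \otimes e$ is itself regular on $X$. Put $g = x_1^{\gamma_1}x_2^{\gamma_2}$, and let $D_{12}$ be the divisor given by Proposition \ref{prop-cusp}. For $i \geq 3$, Lemma \ref{lem-curve}(c) applied to $Y_{\{i\}}$ gives a stable divisor $D_i$ of weight $(1+\gamma_i)\chi_i$ and of any cost greater than $1+\gamma_i$. Since $\chi, \chi_3, \ldots, \chi_n$ are independent, the local equations of $D_{12}$ and $D_i$ are exactly $F(x_1,x_2)^{1/q}$ and $x_i^{1+\gamma_i}$.

The total cost can be made less than $n+2$. Indeed, if $g=1$ it is at most $n+1$ up to an arbitrarily small error. If $g \neq 1$, then $D_{12}$ has a fixed cost less than $4$ and the other costs add up to $n-2$, again up to an arbitrarily small error. Adding a divisor of weight $0$ that misses $x$, we get a stable divisor $D$ of cost $n+2$ with local equation:
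$$F^{1/q} \prod_{i \geq 3} x_i^{1+\gamma_i}.$$
It has the same weight as $\omega$, namely $u = w\chi + \sum_{i \geq 3}(1+\gamma_i)\chi_i$.

Semi-invariant functions on $U$ are polynomials in the $x_i$, because there are finitely many monomials of each weight. Hence $\k(Z) = \k(f)$ with $f = x_1^b/x_2^a$. By \eqref{equ-dx}, $[\omega/D]$ is the divisor of the formal expression $g\,x_1x_2F^{-1/q}\dlog f$. At $f=\lambda \neq 0, \infty$ its order is $-\mult_\Gamma D_{12}$, where $\Gamma$ is the corresponding cusp. At $f=0$ and $f = \infty$ its order is:
$$-1 + \frac{1+\mult_\Gamma g - \mult_\Gamma D_{12}}{p_\Gamma},$$
where $\Gamma$ is $\{x_1=0\}$ and $\{x_2=0\}$ respectively. By \eqref{equ-cusp} all these orders exceed $-1$. This is condition (ii) of Lemma \ref{lem-regular}.

By Lemma \ref{lem-curve}(c), there are stable divisors of cost $n+2$ with weights $0$, $(n+1)b\chi$ and $(n+1)\chi_i$ for $i \geq 3$. Since $w/b + \sum_{i \geq 3}(1+\gamma_i)<n+1$, the weight $u$ is interior to the simplex they span. This is condition (i). So $\omega$ is regular for each $\gamma$, and $B$ generates $1$-jets at $x$.

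\smallskip
\emph{Pairs of fixed points.} Let $x$, $y$ be as in Lemma \ref{lem-reduction}. They are not sources, so they are plain. Using the grading $\|\cdot\|$, define $\fv$ at $x$, and the corresponding $\fv'$, $r'$, $P'$ at $y$. For $\beta$ near $\one$, let $D_\beta$ be the divisor of cost $n+2$ given by Corollary \ref{cor-plain}(b). Proposition \ref{prop-RR} yields a section $\omega$ with $\omega(x) \neq 0$, and one of the $D_\beta$ satisfies $\ord_{P'}[\omega/D_\beta]>-1$. Since $\|r'\| \geq 0$, formula \eqref{equ-value} at $y$ gives:
$$\|\fv'(\omega)\| + \|\one\| \geq \|\fv'(D_\beta)\| > n+1 \geq \|\one\|.$$
Thus $\fv'(\omega) \neq 0$, that is, $\omega(y)=0$. This completes the proof. \qed

\section{Adjoint sections from initial forms} \label{sec-higher}
In this section the complexity is arbitrary and the characteristic is $0$. By the Lefschetz principle we may take $\k=\C$. We write $\J(D)$ for the multiplier ideal of an effective $\Q$-divisor $D$ on a smooth variety. If $D$ has local equation $f^{1/q}$, it consists of the functions $g$ for which $|g|^2|f|^{-2/q}$ is locally integrable. We use the following facts from \cite[Chapter 9]{Laz}.
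\begin{itemize}
\item[(i)] (Nadel vanishing) If $H-D$ is ample, then $H^1(X, B \otimes \J(D)) = 0$. Likewise $H^1(X, B \otimes \J(\mathfrak{b}^t)) = 0$ if $\mathfrak{b}$ is the base ideal of a linear series in $|qL|$ and $H-tqL$ is ample.
\item[(ii)] (Restriction) If $W$ is a smooth hypersurface not contained in the support of $D$, then $\J(D_{|W}) \subset \J(D) \cdot \O_W$.
\item[(iii)] (Bertini) If $G$ is a general member of a linear series and $0<\eta<1$, then $\J(D+\eta G) = \J(D)$ away from the base locus.
\end{itemize}

\subsection{Lifting initial forms}
Let $\nu$ be the monomial valuation at $x$ defined by positive rational numbers $\nu_i = \nu(x_i)$. We write $\In_\nu$ for the lowest degree part of a power series. For a $\Q$-divisor $D$ with local equation $f^{1/q}$, we let $\In_\nu D$ be the $\Q$-divisor on $\A^n$ defined by $(\In_\nu f)^{1/q}$.

\begin{proposition} \label{prop-Nadel}
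Let $D$ be a stable divisor of cost less than $n+2$, and let $g$ be a monomial. Suppose that $\nu(D) = \nu(g) + \sum_i \nu_i$, and that $g \in \J((1-\epsilon)\In_\nu D)$ for all rational $0<\epsilon<1$. Then $B$ has a section with initial form $g$. If $(X,D)$ is not log canonical at a point $y \neq x$, this section can be chosen to vanish at $y$.
\end{proposition}
\begin{proof}
Rescale $\nu$ so that the $\nu_i$ are integers. Fix a small rational $\epsilon>0$ and put $D_1 = (1-\epsilon)D$. We first show that $g$ is the initial form of a germ in $\J(D_1)$.

Let $V$ be an affine neighborhood of $x$ on which $qD = \Div(f)$, such that the $x_i$ define an \'etale map $V \to \A^n$ with $x$ as the only point over $0$. Consider:
$$\mathcal{V} = \{(p,z,\lambda) \in V \times \A^n \times \A^1 \mid x_i(p) = \lambda^{\nu_i}z_i \text{ for all } i\}.$$
This affine variety is \'etale over $\A^n \times \A^1$, hence smooth. The hypersurface $\lambda=0$ is $\A^n$, and its complement is $V \times \C^*$. The function $\lambda^{-\nu(f)}f$ is regular on $\mathcal{V}$ and restricts to $\In_\nu f$ on $\A^n$. Let $\mathcal{D}$ be $(1-\epsilon)/q$ times its divisor. The ideal $\J(\mathcal{D})$ is homogeneous for the grading $\deg \lambda=-1$, $\deg z_i = \nu_i$. By (ii), $g$ is the restriction of a homogeneous element $\lambda^{-\nu(g)}\tilde{g}$ of this ideal, with $\tilde{g} \in \O(V)$. Then $\In_\nu \tilde{g} = g$, and restricting to $\lambda \neq 0$ shows that $\tilde{g} \in \J(D_1)$.

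Now fix a very ample multiple of $H$, independently of $\epsilon$, and let $G$ be a general member through $x$. Put $D_2 = D_1 + \epsilon\,\nu(D)\,G$. For small $\epsilon$ the divisor $H-D_2$ is ample, and by (iii) the quotient $\J(D_1)/\J(D_2)$ is supported at $x$. By (i), there is a global section of $B \otimes \J(D_1)$ congruent to $\tilde{g}$ modulo $\J(D_2)$ at $x$.

The log discrepancy of $\nu$ is $\sum_i \nu_i$. So every germ $h \in \J(D_2)$ satisfies $\nu(h) + \sum_i\nu_i > \nu(D_2) \geq \nu(D)$, that is, $\nu(h)>\nu(g)$. Our section therefore has initial form $g$. Finally, if $(X,D)$ is not log canonical at $y$, then $\J(D_1) \subset \fm_y$ for small $\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{th-tame}}
Let $x$ be a tame fixed point. We show that $B$ generates $1$-jets at $x$, without any assumption on the other fixed points. Fix $\gamma \in \Z_{\geq 0}^n$ with $|\gamma| \leq 1$. For each block $I$ we choose a stable divisor $D_I$ of weight $\sum_{i \in I}(1+\gamma_i)\chi_i$, not containing $Y_I$, as follows.
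\begin{itemize}
\item If $I$ is plain, Corollary \ref{cor-plain}(a) gives $D_I$ whose restriction to $Y_I$ has lowest degree part $\prod_{i \in I} x_i^{1+\gamma_i}$.
\item If $I$ is cuspidal, we apply Proposition \ref{prop-cusp} to $g_I = \prod_{i \in I}x_i^{\gamma_i}$. Let $F_I^{1/q}$ be the restriction to $Y_I$ of the local equation of $D_I$.
\end{itemize}
A block on which $\gamma$ is nonzero costs less than $|I|+2$. Any other block has cost arbitrarily close to $|I|$. So we can arrange that $D = \sum_I D_I$ has cost less than $n+2$.

The local equation of $D_I$ may involve variables from other blocks. To remove them, fix a Euclidean norm $\rho$ on $M_\R$. If $x^\alpha$ has weight $u$, the triangle inequality gives:
$$\sum_i \alpha_i \rho(\chi_i) \geq \rho(u).$$
Equality holds exactly when every $\chi_i$ with $\alpha_i>0$ lies in $\R_{\geq 0}u$. For a small $\delta>0$, put:
$$\nu_i = \begin{cases}
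\delta & \text{if } \chi_i=0, \\
\rho(\chi_i) + \delta^2 & \text{if } \chi_i \neq 0 \text{ and } i \text{ lies in a plain block}, \\
\rho(\chi_i) & \text{if } i \text{ lies in a cuspidal block}.
\end{cases}$$
Only the finitely many componentwise minimal exponents of a power series can occur in an initial form. So for small $\delta$, the initial form of $D_I$ is found by minimizing successively the coefficients of $1$, $\delta$ and $\delta^2$ in the degree. The first two steps leave only terms of the restriction to $Y_I$. For a plain block the process ends with the lowest degree part of that restriction. Hence $\In_\nu D$ is defined by:
\begin{equation} \label{equ-initial}
\prod_{I \text{ plain}} \ \prod_{i \in I} x_i^{1+\gamma_i} \cdot \prod_{I \text{ cuspidal}} F_I^{1/q}.
\end{equation}
We now perturb the $\nu_i$ to rational numbers, keeping $\nu_i=\nu_j$ whenever $\chi_i=\chi_j$, and keeping the ratio $a:b$ on each cuspidal block. A small perturbation of this kind does not change \eqref{equ-initial}. We have $\nu(D) = \nu(x^\gamma)+\sum_i\nu_i$.

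Next we check that $x^\gamma \in \J((1-\epsilon)\In_\nu D)$. By Fubini's theorem this can be done one block at a time, and it is clear for plain blocks. For a cuspidal block, consider the measure on $\C^2$ with density $|g_I|^2|F_I|^{-2(1-\epsilon)/q}$. Away from the origin the curves $\Gamma$ are smooth and disjoint, so the measure is locally finite there by \eqref{equ-cusp}. Pulling back by $(x_1,x_2) \mapsto (2^{-a}x_1, 2^{-b}x_2)$ multiplies it by $4^{-\epsilon w}$. Summing a geometric series shows that it is finite near the origin as well.

Proposition \ref{prop-Nadel} gives a section of $B$ with initial form $x^\gamma$. Passing to a weight component, we may take it semi-invariant. If $x^\gamma = x_j$, its linear part involves only variables of weight $\chi_j$. These all have the same value under $\nu$, so the linear part is $x_j$. Thus $B$ generates $1$-jets at $x$, and Lemma \ref{lem-reduction} proves (1).

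For (2), let $x$, $y$ be as in Lemma \ref{lem-reduction}. By assumption they are plain. Apply Corollary \ref{cor-plain}(b) with $\beta=\one$ and $n+1<c<n+2$. The resulting divisor is not log canonical at $y$, since the monomial valuation defined by $\|\cdot\|$ has log discrepancy $\|\one\| \leq n+1$. Now apply Proposition \ref{prop-Nadel} to $g=1$ and the valuation defined by $\|\cdot\|$ at $x$. It gives a section vanishing at $y$ but not at $x$. \qed

\subsection{Proof of Theorem \ref{th-two}}
We use Reider's theorem \cite{Reider} in the following form. Let $A$ be an ample line bundle on a smooth projective surface $F$, with $A \cdot C \geq 3$ for all curves $C$. Then $K_F+A$ is globally generated if $A^2 \geq 5$, and very ample if $A^2 \geq 10$. In particular we may assume $n \geq 3$.

The weights at a fixed point $x$ span a space of dimension $n-2$. So there are at most two zero weights, and blocks have at most three elements. A block of size three accounts for all relations among the weights, and then $x$ is a source. In that case the Bia{\l}ynicki-Birula cell of $x$ is an open subset isomorphic to $\A^n$ \cite{BB}, so $X$ is rational. This proves the assertion about non-rational varieties.

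Under our hypothesis, each fixed point is therefore either tame or has exactly two zero weights. Tame points were treated in the proof of Theorem \ref{th-tame}. In the other case the point lies on a smooth surface $F$ which is a component of the fixed locus. The conormal bundle of $F$ is a direct sum of line bundles $N_3, \ldots, N_n$ with linearly independent weights $\chi_3, \ldots, \chi_n$. By Lemma \ref{lem-reduction}, it remains to show that $B$ generates $1$-jets at the points of $F$.

Fix a rational $0<t<1$ and an index $i \geq 3$. At any $x \in F$, a section of $qL$ of weight $qt\chi_i$ expands as $x_i^{qt}$ times a power series in $x_1,x_2$. By Lemma \ref{lem-curve}(c) applied to $Y_{\{i\}}$, there is such a section for which this power series is a unit. This is an open condition on $x$, so one value of $q$ works for all $i$ and all points of $F$. We draw two conclusions.

First, the leading coefficients of these sections generate the line bundle $q(L_{|F}+tN_i)$. Letting $t$ tend to $1$, we see that $L_{|F}+N_i$ is nef.

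Second, let $\mathfrak{b}$ be the base ideal of the span of these sections, for all $i$. Near $x$ it equals $(x_3^{qt}, \ldots, x_n^{qt})$, whose integral closure is $\mathcal{I}_F^{qt}$. As $F$ is smooth of codimension $n-2$, in a neighborhood of $F$ we have:
$$\J(\mathfrak{b}^{(n-1)/(qt)}) = \J(\mathcal{I}_F^{n-1}) = \mathcal{I}_F^2.$$
Choose $t$ with $(n-1)/t<n+2$. By Nadel vanishing, $H^0(X,B)$ surjects onto $H^0(B \otimes \O_X/\mathcal{I}_F^2)$. The weight spaces of the latter are $H^0(F,B_{|F})$ and the $H^0(F,B_{|F}+N_j)$. By adjunction:
\begin{align*}
B_{|F} - K_F &= 4L_{|F} + \sum_{i \geq 3}(L_{|F}+N_i), \\
B_{|F} + N_j - K_F &= 3L_{|F} + (L_{|F}+N_j) + \sum_{i \geq 3}(L_{|F}+N_i).
\end{align*}
The surface $F$ and all curves in it are stable. So Reider's theorem shows that $B_{|F}$ is very ample and that each $B_{|F}+N_j$ is globally generated. The first fact gives the $1$-jets along $F$, and the second gives the conormal directions. \qed

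\end{document}
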